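# Exact basin stability for chimera states in Mackey–Glass rings with short delay and steep feedback

Claude

*Autonomous unpublished manuscript*

**Abstract.** The probability that a network of time-delayed Mackey–Glass oscillators reaches an incoherent, chimera or coherent state has so far been estimated by sampling. Here it is determined analytically for the nonlocally coupled ring with random polynomial histories, in the regime of short delay and steep feedback. We prove that the three basin stabilities converge to basin volumes of a piecewise linear flow, and we obtain the mean phase velocity of every oscillator. Chimera states occur above an explicit coupling strength and below a sharp critical radius. At fixed radius their basin stability decays as an explicit power of the network size $N$. For a radius of order $(\log N)^{-1/2}$ it converges to the probability that a Gaussian field changes sign. For a fixed number of neighbors, and with the delay and feedback exponent also held fixed, permanent chimeras form with probability exponentially close to one.

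## Introduction

A chimera state is a pattern in which identical oscillators split into coherent and incoherent domains [1,2]. First found for phase oscillators, such patterns were later reported in rings of maps [3], of Mackey–Glass systems [4] and of bistable units [5]. In some realizations one domain is quiescent or nearly so [5,6]. For finite networks, a standard criterion is that some oscillators share their mean frequency while others do not [7].

Chimeras usually compete with coherent states, so their relevance depends on the size of their basin. Basin stability (BS) measures this size [8] and has been extended to delay equations [9]. Rakshit, Bera, Perc and Ghosh [10] applied it to chimeras. They drew random polynomial histories for $100$ Mackey–Glass oscillators and charted the three basin stabilities numerically against coupling strength and radius. Chimera basins have also been studied by perturbation and simulation in two-population models [11,12], and by sampling in Rössler networks [13]. Analytical results on basin sizes in rings mainly concern phase-locked states of phase oscillators [14–16]. We know of no proved value or size dependence for the basin stability of chimeras in a delay network.

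In this report we provide such results for the ring and the random histories of Ref. [10], when the delay is short and the feedback is steep. Steep-feedback limits have been used before to construct periodic solutions of delay equations [17,18] and Mackey–Glass networks [19]. Here the limit is used to follow almost every initial condition for all time. The reduced system is a lattice relative of nonlocal phase-field models with an obstacle potential [20]. Its analysis adapts Hirsch's approach to generic convergence in monotone systems [21], and the idea that a Gaussian field formed during linear growth selects the interfaces [22].

## Results

We first reduce the delay network to a flow in a cube. We then give the phase diagram and three laws for the basin stability of chimeras, and finally treat global coupling. The proofs are in the Methods section.

### Nonlocally Coupled Network

Consider a ring of $N\ge 2p+1$ oscillators,

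$$\dot x_i=-ax_i+\frac{b\,x_i(t-\tau)}{1+x_i^{\nu}(t-\tau)}+\frac{\epsilon}{2p}\sum_{j=i-p}^{i+p}(x_j-x_i). \tag{1}$$

Here $\nu$ is even, $\epsilon>0$, and $0<a<b\le 2a$, which includes the values $a=1$, $b=2$ of Ref. [10]. The histories are $x_i(t)=\sum_{j=0}^{n}c_{ij}t^j/j!$ on $[-\tau,0]$, with independent coefficients uniform on $[-1,1]$. We write $\xi_i=c_{i0}$. The *relay limit* is $\tau\to0$, $\nu\tau\to\infty$.

The mean phase velocity is $\omega_i=2\pi M_i/\Delta T$, where $M_i$ counts the upward crossings of the level $1$ by $|x_i|$ in time $\Delta T$. Bounds on $\omega_i$ refer to both its upper and lower limits as $\Delta T\to\infty$.

Put

$$\beta=b-a,\qquad \kappa=1-\frac{\beta}{\epsilon},\qquad w=\frac{\epsilon}{2p},\qquad \Lambda=1+2p\kappa,$$

and let $(Wz)_i=\sum_{|j-i|\le p}z_j$. Define

$$F_i(z)=\beta z_i+w\sum_{|j-i|\le p}(z_j-z_i)=w\,(Wz-\Lambda z)_i. \tag{2}$$

The *cube flow* on $[-1,1]^N$ is $\dot z_i=F_i(z)$, except that $\dot z_i=0$ when $z_i=\pm1$ and $\pm F_i>0$. To avoid bifurcation values, we assume throughout that $\kappa$ is transcendental. This removes only countably many $\epsilon$.

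For a point $z$ of the cube, call the sites in $U=\{i:|z_i|<1\}$ *resting* and the others *running*. Let $\rho(W_U)$ be the spectral radius of $W$ restricted to $U$. We call $z$ a *stable state* if

- $F_i(z)=0$ on $U$,
- $z_iF_i(z)>0$ off $U$, and
- $\rho(W_U)<\Lambda$ when $U\neq\emptyset$.

Its frequency profile is

$$\Omega_i=\frac{2\pi P_i(b-P_i)}{b^2},\qquad P_i=|F_i(z)|\in[0,\beta]. \tag{3}$$

Since $\beta\le b/2$, the frequency $\Omega_i$ increases strictly with $P_i$.

**Theorem 1.** *Fix $N$, $p$ and $n$. There are finitely many stable states, and the cube flow converges to one of them from almost every $\xi$. Let $V(z^*)$ be the fraction of the cube attracted to $z^*$. For every sufficiently small $\delta>0$, the probability that the solution of (1) satisfies*

$$\limsup_{t\to\infty}|x_i(t)-z_i^*|\le\delta,\qquad |\tau\omega_i-\Omega_i|\le\delta\qquad\text{for all } i$$

*tends to $V(z^*)$ in the relay limit. In particular, the limit does not depend on the polynomial degree $n$.*

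Resting oscillators have $\omega_i=0$. Running ones perform sawtooth oscillations about $\pm1$, with peak-to-peak amplitude close to $b\tau$. We classify the stable states as follows.

- *Coherent:* $z\equiv1$ or $z\equiv-1$. Both the spatial profile and the frequency profile are flat.
- *Incoherent:* all sites run, and both signs occur.
- *Chimera:* resting and running sites coexist.

The sums of $V$ over these classes are the limiting basin stabilities $\mathrm{BS}_{\rm co}$, $\mathrm{BS}_{\rm in}$ and $\mathrm{BS}_{\rm ch}$. They add up to one.

The basic chimera structure is explicit when $0<\kappa<1/2$. Its coherent domain consists of $m=\lfloor\Lambda\rfloor$ resting sites on the ramp $z_i=(2i-m-1)/\Lambda$, $1\le i\le m$. The $k$-th running site on either side has $P=w(m+2k-1-\Lambda)$ for $k\le p+1-m$. The ramp is therefore flanked by drifting oscillators whose frequencies lie on a parabolic arc.

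To state the phase diagram, let $\varrho(l)$ be the top eigenvalue of the operator $u\mapsto\frac12\int_{|y-y'|\le1}u(y')\,dy'$ on an interval of length $l$. It increases continuously and strictly from $0$ to $1$, and $\varrho(l)=l/2$ for $l\le1$. For $\epsilon>\beta$, define $\ell$ and the critical radius $R_c$ by

$$\varrho(\ell)=\kappa,\qquad R_c=\frac1{2(1+\ell)}. \tag{4}$$

Thus $R_c=\epsilon/(6\epsilon-4\beta)$ for $\beta<\epsilon\le2\beta$.

**Theorem 2.**

*(a) If $\epsilon<\beta$, then $\mathrm{BS}_{\rm ch}=0$. Moreover, $\mathrm{BS}_{\rm in}\to1$ as $N\to\infty$ with $p/\log N\to\infty$.*

*(b) If $\epsilon>\beta$, then $\mathrm{BS}_{\rm in}=0$, and every chimera has at least $\Lambda-1$ consecutive resting sites. If also $p=\lfloor RN\rfloor$ with $R_c<R<1/2$, then $\mathrm{BS}_{\rm co}=1$ for all large $N$.*

*(c) If $\epsilon>\beta$ and $p=\lfloor RN\rfloor$ with $0<R<R_c$, there is a constant $C$ such that, for all large $N$,*

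$$C^{-1}N^{-\gamma}\le \mathrm{BS}_{\rm ch}\le CN^{-\gamma},\qquad \gamma=\frac{\beta-\lambda}{2\lambda},$$

*where*

$$\lambda=\beta-\epsilon\Big(1-\frac{\sin2\pi R}{2\pi R}\Big)>0.$$

For example, $a=1$, $b=2$, $R=0.3$ and $\epsilon\approx1.25$ give $\gamma\approx0.81$. Chimeras are thus polynomially rare at fixed radius. A very slow decrease of the radius is enough to make them common.

**Theorem 3.** *Let $\epsilon>\beta$ and $(p/N)^2\log N\to\chi\in(0,\infty)$. Put $q=\pi^2\epsilon\chi/(3\beta)$ and*

$$\Gamma_q(y)=X_0+\sqrt2\sum_{k\ge1}e^{-qk^2}\big(X_k\cos2\pi ky+Y_k\sin2\pi ky\big),$$

*where $X_k,Y_k$ are independent standard Gaussians. Then*

$$\mathrm{BS}_{\rm ch}\to\mathbb P(\Gamma_q\text{ changes sign}),\qquad \mathrm{BS}_{\rm co}\to\mathbb P(\Gamma_q\text{ has no zero}).$$

*The first limit tends to $1$ as $\chi\to0$ and to $0$ as $\chi\to\infty$.*

Theorems 2(c) and 3 remain true if a chimera is also required to contain a block of running sites with at least $cp$ distinct frequencies, for a suitable $c>0$ independent of $N$. The chimeras they count therefore have an extended drifting domain.

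In Theorems 2 and 3 the relay limit is taken before $N\to\infty$. The next result needs no such order of limits.

**Theorem 4.** *Fix $p$ and $\epsilon>\beta$. There is $c>0$ such that the following holds for every sufficiently small $\tau$ and sufficiently large $\nu\tau$, with thresholds independent of $N$. For all large $N$, with probability at least $1-e^{-cN}$, the solution of (1) carries at least $cN$ disjoint chimera structures for all $t\ge0$. Each consists of more than $\Lambda-1$ consecutive oscillators with $\omega_i=0$, flanked on each side by $p$ oscillators whose mean phase velocities are positive and pairwise distinct.*

### Globally Coupled Network

For $N=2p+1$ the coupling is all-to-all and $Wz$ is a constant vector. If $\epsilon>\beta$, every equilibrium of the cube flow is then uniform, by Eq. (7) below. Together with Theorem 2(a), this gives the following.

**Corollary.** *Under global coupling, $\mathrm{BS}_{\rm ch}=0$ for every $N=2p+1$. If $\epsilon>\beta$, then $\mathrm{BS}_{\rm co}=1$. If $\epsilon<\beta$, then $\mathrm{BS}_{\rm in}\to1$ as $N\to\infty$.*

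The incoherent state here consists of two groups of opposite sign. The corollary agrees with the observation in Ref. [10] that global coupling produced chimeras only after an intensity-dependent term was added.

## Discussion

We have replaced sampled basin stabilities by proved laws in one regime of the Mackey–Glass ring. The boundaries of the phase diagram are $\epsilon=b-a$ and $R=R_c(\epsilon)$. Inside the chimera region, the basin stability depends strongly on the network size. It vanishes as $N^{-\gamma}$ at fixed radius, takes every intermediate value on the scale $R\sim(\log N)^{-1/2}$, and tends to one at a fixed number of neighbors. A chart obtained at a single $N$ cannot reveal these differences.

The results do not cover the chaotic parameters $\tau=2$, $\nu=10$ used in Ref. [10], where a rigorous treatment remains open. The chimeras found here have a quiescent coherent domain. They are identified by mean phase velocities, because the strength of incoherence [4] with a fixed threshold does not resolve oscillations of amplitude $b\tau$. In the coherent state all oscillators agree in position and frequency to leading order, but exact phase locking is not claimed.

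## Methods

Below, $c$ and $C$ are positive constants that may change from line to line, and $\operatorname{sat}(u)=\max(-1,\min(1,u))$. Vector norms are maximum norms, and vector inequalities hold componentwise. The cube flow exists for all time by the standard theory of evolution equations constrained to a convex set [23].

**Approximation and trapping.** Call a Lipschitz curve $x(t)$ an *$\eta$-solution* if $|x_i|\le1+\eta$ and, for almost every $t$,

$$\dot x_i\le F_i(x)+\eta\ \text{ when }x_i>-1+\eta,\qquad \dot x_i\ge F_i(x)-\eta\ \text{ when }x_i<1-\eta.$$

The $0$-solutions are the trajectories of the cube flow.

**Lemma 1.** *(i) For small $\tau$ and large $\nu\tau$, every solution of (1) with a history as above is an $\eta$-solution with $\eta=C(\tau+e^{-\nu\tau})$. The constant $C$ is independent of $N,p,n$.*

*(ii) If $x$ is an $\eta$-solution and $z$ is a $0$-solution, then $D=\max_i(x_i-z_i)^+$ satisfies*

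$$D(t)\le\big(D(0)+\eta+\eta t\big)e^{\beta t}.$$

*The same holds for $\max_i(z_i-x_i)^+$. In particular, the cube flow preserves order.*

*Proof.* The histories and their derivatives are bounded by $e^\tau$, and the feedback term is bounded by $b$. At a site where $|x_i|$ is maximal, the coupling does not increase $|x_i|$. Hence $|x_i|\le2$ and $|\dot x_i|\le C_0$.

If the maximum is at least $1+(C_0+1)\tau$, the delayed value has modulus at least $1+\tau$. The feedback is then at most $b(1+\tau)^{1-\nu}<a$, so the maximum decreases. Thus $|x_i|\le1+(C_0+1)\tau$.

With $y=x_i(t-\tau)$ and $\sigma(y)=y^\nu/(1+y^\nu)$, Eq. (1) reads

$$\dot x_i=F_i(x)-b\,y\,\sigma(y)+b\,(y-x_i). \tag{5}$$

The last term is $O(\tau)$. The product $y\sigma(y)$ has the sign of $y$, and its modulus is at most $e^{-\nu\tau}$ when $|y|\le1-\tau$. This proves (i).

For (ii), suppose $D>\eta$ and let $i$ attain the maximum. Then $x_i>-1+\eta$ and $z_i<1$, so

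$$\dot D\le F_i(x)-F_i(z)+\eta\le\beta D+\eta$$

almost everywhere. Integration gives the bound. ∎

**Lemma 2.** *For each stable state $z^*$ there is a vector $v\ge1$ with the following property. If $\delta$ is small and $\eta\le c\delta$, then each of the inequalities $x\ge z^*-\delta v$ and $x\le z^*+\delta v$ persists forward in time for $\eta$-solutions.*

*Proof.* Put $v=1$ off $U$. On $U$, solve $\Lambda v-Wv=\Lambda$. Since $\rho(W_U)<\Lambda$, the Neumann series gives $v\ge1$.

Suppose $x\ge z^*-\delta v$, with equality at site $i$. The off-diagonal coefficients of $F$ are nonnegative, so $F_i(x)\ge F_i(z^*-\delta v)$. This bound equals $w\Lambda\delta$ if $i\in U$, and it is at least $P_i-C\delta$ if $z_i^*=1$. In both cases $x_i<1-\eta$, so $x_i$ is strictly increasing there. Equality is impossible if $z_i^*=-1$, because $x_i\ge-1-\eta$. The upper bound is symmetric. ∎

**Typical trajectories.** The next lemma also rules out tangential arrival at $\pm1$, which could otherwise start rapid oscillations in (1).

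**Lemma 3.** *There are finitely many equilibria. For almost every $\xi$, the cube flow converges to a stable state $z^*$. Moreover, for each $i$ with $z_i^*=1$ there are $t_1,\alpha>0$ such that $1/2<z_i(t_1)<1$ and*

$$\alpha\le F_i(z(t))\le b-\alpha\qquad(t\ge t_1).$$

*The symmetric statement holds when $z_i^*=-1$.*

*Proof. Equilibria.* Being transcendental, $\Lambda$ is not an eigenvalue of any $W_U$. An equilibrium is therefore determined by $U$ and the signs off $U$, and $z_U$ equals $(\Lambda-W_U)^{-1}$ applied to an integer vector.

For $i\notin U$, the condition $F_i=0$ reads $(Wz)_i=\pm\Lambda$. Its left side is a rational function of $\Lambda$ with rational coefficients, bounded at infinity. The condition can thus hold only for algebraic $\Lambda$. Each of the finitely many equilibria is therefore either a stable state or has $\rho(W_U)>\Lambda$.

The energy $-\frac12\langle z,F(z)\rangle$ has derivative $-\sum_i\dot z_i^2$. By LaSalle's principle, every trajectory converges to an equilibrium.

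*Strict order.* Let $\xi$ lie in the open cube, let $z^h$ start from $\xi+h\mathbf 1$, and put $d=z^h-z\ge0$ for $h>0$. Call a site interior at time $t$ if $|z_j(t)|<1$. We claim that

$$\liminf_{h\downarrow0}d_j(t)/h>0 \tag{6}$$

uniformly on every compact time interval on which $j$ is interior.

On such an interval and for small $h$, we have $\dot d_j\ge-Cd_j+wd_k$ for every neighbor $k$. Property (6) therefore propagates forward in time and passes from $k$ to $j$. It holds at $t=0$.

If $j$ leaves $\pm1$ at a time $t_r>0$, then $F_j(z(t_r))=0$, that is, $(Wz)_j=\pm\Lambda$. Some neighbor $k$ is then at distance at least $\operatorname{dist}(\Lambda,\mathbb Z)/2p$ from $\pm1$. It is interior at all nonnegative times within $\Delta$ of $t_r$, where $\Delta>0$ is fixed. Induction over time intervals of length $\Delta$ proves (6). By monotonicity in $h$, we also get $d_j(t)>0$ for every $h>0$.

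By Fubini's theorem, it now suffices to show that the exceptional points form a null set on each line $\{\xi+h\mathbf1\}$.

*Unstable limits.* Suppose two points of a line converge to the same equilibrium with $\rho(W_U)>\Lambda$. At large times $d_U>0$ and $\dot d_U\ge w(W_U-\Lambda)d_U$. Pairing with a Perron vector gives exponential growth, which contradicts $d\to0$. Each line thus contains only finitely many points with an unstable limit.

*Arrival.* Let

$$G(t,h)=w\Big(1-\Lambda+\sum_{0<|j-i|\le p}z_j^h(t)\Big),$$

so that $F_i=G+(\epsilon-\beta)(1-z_i^h)$ and $G\le\beta$. The function

$$t_G(h)=\sup\big(\{0\}\cup\{t:G(t,h)\le0\}\big)$$

is nonincreasing, and it is finite when $z_i^*=1$. It is therefore differentiable at almost every such point, which we relabel as $h=0$.

We show that $z_i(t_G)<1$. This is clear if $t_G=0$. Otherwise $G(t_G,0)=0$, so some neighbor is interior at $t_G$. By (6), $G(t,h)\ge G(t,0)+ch$ for $t$ near $t_G$ and small $h>0$. With $k=-t_G'(0)\ge0$, it follows that

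$$0=G(t_G(h),h)\ge G(t_G-kh,0)+ch+o(h).$$

Hence $k>0$, and $G(t_G-s,0)\le-cs$ for small $s>0$.

If $z_i(t_G)=1$, then $F_i$ vanishes at $t_G$. Since $F_i$ is Lipschitz in time, $1-z_i(t_G-s)=O(s^2)$. Thus $F_i<0$ just before $t_G$, and $z_i$ would decrease strictly to the value $1$. This is impossible.

The site therefore reaches $1$ at a first time $t_0>t_G$. From then on it stays there, with $F_i=G>0$ and $F_i\to P_i>0$. Take $t_1$ slightly smaller than $t_0$. ∎

**Mean phase velocity.**

**Lemma 4.** *Suppose that $x\ge0$ and $\dot x=P(t)-b\sigma(x(t-\tau))$ for $t\ge t_1$, with $\alpha\le P(t)\le b-\alpha$. Suppose also that $0\le x\le1-\tau$ on $[t_1-\tau,t_1]$, and that $|P(t)-P|\le\delta$ for large $t$. If $\delta$ and $\theta=(\nu\tau)^{-1/2}$ are small, then*

$$\tau\omega=2\pi P(b-P)/b^2+O(\delta+\theta),$$

*with constants depending only on $\alpha$ and $b$.*

*Proof.* Put $s=t/\tau$ and $u=(x-1)/\tau$. Up to errors $O(e^{-1/(2\theta)})$, the slope $u'(s)$ equals $P(\tau s)$ when $u(s-1)\le-\theta$. It equals $P(\tau s)-b$ when $u(s-1)\ge\theta$. It is always bounded by $b$ in modulus.

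Initially $u$ rises, until a time $s_0$ with $u(s_0)=-\theta$ and $u\le-\theta$ on $[s_0-1,s_0]$. It continues to rise on $[s_0,s_0+1]$, passing $\theta$ within time $O(\theta)$ and reaching a height of at least $\alpha/2$. After a transition of duration $O(\theta)$, it falls until a time $s_1$ with $u(s_1)=\theta$.

Now $u\ge\theta$ on $[s_1-1,s_1]$, which is the mirror image of the situation at $s_0$. The original situation therefore recurs at a time $s_2$, and so on indefinitely. Each cycle contains exactly one upward crossing of $u=0$. At large times, up to $O(\delta+\theta)$,

$$s_1-s_0=1+\frac{P}{b-P},\qquad s_2-s_1=1+\frac{b-P}{P}.$$

These add up to $b^2/[P(b-P)]$. ∎

**Basin stability measure: proof of Theorem 1.** Fix $\xi$ as in Lemma 3 and a small $\delta$. Choose $T$ with $\|z(T)-z^*\|<\delta/2$. For small $\eta$, Lemma 1 controls $x-z$ on $[0,T]$, and Lemma 2 traps both curves near $z^*$ afterwards. Hence $\|x-z\|\le C\delta$ for all $t\ge0$, whatever the higher coefficients $c_{ij}$ are.

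Resting sites eventually stay inside $(-1,1)$, so they have $\omega_i=0$. For a site with $z_i^*=1$, we have $|(y-1)\sigma(y)|\le C\eta$ on $[0,1+\eta]$. Equation (5) then takes the form required in Lemma 4 for $t\ge t_1$, with $P(t)=F_i(x)+O(\eta)$. Lemma 3 supplies the other hypotheses. Sites with $z_i^*=-1$ are symmetric.

Since $\delta$ was arbitrary, Fatou's lemma shows that each probability in the theorem has lower limit at least $V(z^*)$. The events are disjoint and $\sum V(z^*)=1$, so the probabilities converge. ∎

**Walls and droplets.** Let $\epsilon>\beta$, so that $1<\Lambda<2p+1$. Every equilibrium satisfies

$$z=\operatorname{sat}(Wz/\Lambda),\qquad |z_{i+1}-z_i|\le2/\Lambda. \tag{7}$$

Let $\rho_m$ be the spectral radius of $W$ on $m$ consecutive sites of $\mathbb Z$, with $\rho_0=0$. These numbers increase strictly to $2p+1$. Choose $m$ with $\rho_m<\Lambda<\rho_{m+1}$. Then $m>\Lambda-1$, because $\rho_{m+1}\le m+1$.

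Let $W$ act on the $m+1$ bonds adjacent to the sites $1,\dots,m$, and multiply its first and last rows by $\theta\in[0,1]$. The spectral radius moves continuously from $\rho_{m-1}$ to $\rho_{m+1}$, so it equals $\Lambda$ for some $\theta\in(0,1)$. Let $d>0$ be the symmetric Perron vector with sum $2$, extended by zero.

The *wall* is the profile that rises from $-1$ to $1$ with increments $d$. Along it, the increments of $F$ are $w(Wd-\Lambda d)$. They vanish on the inner bonds, are nonnegative everywhere, and are positive on the two end bonds and the next $p$ bonds on each side. Also, $F$ is odd about the center. Hence $F=0$ on the $m$ resting sites, while $|F|$ is positive outside them and increases strictly over the first $p+1$ running sites. For $\kappa<1/2$, substitution gives the explicit ramp stated in the Results.

A *droplet* consists of a rising and a falling wall on the ring, separated on both sides by at least $p+1$ running sites. It is a stable state. Indeed, the two resting blocks do not interact, and $F>0$ at both ends of the positive plateau. Along that plateau the increments $wWd$ are nonincreasing, since the window loses the first wall and gains the second. Thus $F$ is concave there, and hence positive. The negative plateau is symmetric.

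As $p\to\infty$, we have $\rho_m/2p\to\varrho(l)$ whenever $m/p\to l$, by Hilbert–Schmidt convergence of the kernels. It follows that $m/p\to\ell$. By (7), the rescaled walls are uniformly Lipschitz. Any limit has as its derivative a nonnegative eigenfunction for $\varrho(\ell)$ with integral $2$, which is unique. The rescaled walls therefore converge uniformly.

For $p/N\to R$ we use the circle $\mathbb R/\mathbb Z$, with

$$Ku(y)=\frac1{2R}\int_{y-R}^{y+R}u,\qquad F(u)=\epsilon(Ku-\kappa u).$$

The limiting walls have width $\ell R$. If they are more than $R$ apart, the same concavity argument gives $\pm F>0$ inside the two plateaus.

We will use the following consequence. Suppose a trajectory lies, at some time, above one droplet and below another. By order preservation, so does its limit, which is then nonuniform and, by (7), a chimera. On the positive plateau of the lower droplet, the limit has $F_i$ at least as large as that of the droplet, and the maximum is at least a constant $c$ in our applications. Along a running block, $F_i$ changes by at most $2w$ per site, and it is at most $2w$ at the end of the block. This gives the $cp$ distinct frequencies asserted after Theorem 3.

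**Phase boundaries: proof of Theorem 2(a,b).** If $\epsilon<\beta$, then $\Lambda<1\le\rho(W_U)$ for every nonempty $U$. Stable states therefore have no resting sites.

Put $\zeta_i(t)=\operatorname{sat}(e^{(\beta-\epsilon)t}\xi_i)$. These are independent, symmetric and uniformly Lipschitz in time. Fix a small $\delta$ and a time $T$ with $e^{-(\beta-\epsilon)T}\le\delta$. When $p/\log N\to\infty$, Hoeffding's inequality and a finite time grid give the following with probability tending to one:

- The averages of $\zeta$ over the $2p$ neighbors of a site tend to zero, uniformly over sites and $t\le T$.
- Each of the sets $S_\pm=\{i:\zeta_i(T)=\pm1\}$ contains a fraction at least $1/2-\delta$ of the neighbors of every site.

By the first property, $\zeta$ is an $o(1)$-solution on $[0,T]$. Lemma 1 then gives $z(T)\ge1-\delta$ on $S_+$. While this inequality holds, every $i\in S_+$ has

$$F_i\ge(\beta-\epsilon)(1-\delta)-3\epsilon\delta>0.$$

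So it holds forever. The same applies to $S_-$, which proves (a).

Now let $\epsilon>\beta$. A stable state other than $z\equiv-1$ must attain the value $1$. To see this, suppose it does not. If it has positive entries, (7) gives $\Lambda z^+\le Wz^+$ on a subset of $U$ supporting $z^+$, so $\rho(W_U)\ge\Lambda$, a contradiction. If $z\le0$, then (7) at a maximum forces $z\equiv0$, which is unstable.

A nonuniform stable state thus attains both $1$ and $-1$. By (7), it has at least $\Lambda-1>0$ consecutive resting sites.

Suppose such states exist for arbitrarily large $N$ with $p=\lfloor RN\rfloor$. By (7), a subsequence converges uniformly to a Lipschitz function $u=\operatorname{sat}(Ku/\kappa)$ that attains $\pm1$. Let $O=\{|u|<1\}$. Testing the stability inequality on continuous functions with compact support in $O$ shows that $K$ restricted to $O$ has norm at most $\kappa$. Moreover, $\kappa u'=Ku'$ on $O$, and $u'=0$ almost everywhere outside $O$.

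Split $O$ into classes, joining two points if they are linked by a chain in $O$ with steps shorter than $R$. On each class, $K$ is irreducible. By the Perron–Frobenius theorem, either $u'$ vanishes on the class, or it has one sign there and the restricted norm equals $\kappa$.

Since $u'$ takes both signs, at least two classes have norm $\kappa$. Their open $R/2$-neighborhoods are disjoint arcs, and each has length at least $\ell R+R$ by (4). Hence $R\le R_c$, which proves (b). ∎

**Growth of a chimera from the first mode.**

**Lemma 5.** *Let $\epsilon>\beta$, $R<R_c$ and $p=\lfloor RN\rfloor$. Then $\lambda>0$. There are $\delta,\delta'\in(0,1/4)$ such that, for large $N$, every trajectory with*

$$\max_j|z_j(0)-\delta\sin(2\pi j/N)|\le\delta'$$

*eventually lies above one droplet and below another.*

*Proof.* Let $Z$ be the continuum droplet with walls centered at $0$ and $1/2$. It exists because $1/2-\ell R>R$. Both $Z$ and $F(Z)$ are odd and nonnegative on $[0,1/2]$, and neither vanishes identically. Since $F(\sin2\pi y)=\lambda\sin2\pi y$, the symmetry of $K$ gives

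$$\lambda\int Z\sin2\pi y\,dy=\int F(Z)\sin2\pi y\,dy>0.$$

Hence $\lambda>0$.

Let $u(t)$ solve $\partial_tu=F(u)$, stopped at $\pm1$, with $u(0)=\delta\sin2\pi y$. Choose $\delta$ so that $u(0)\le Z$ on $[0,1/2]$. This flow is well posed by Picard iteration and obeys the comparison estimate of Lemma 1.

On odd functions, $K$ acts on $[0,1/2]$ by a nonnegative kernel. This is because the circular distance from $y$ to $y'$ is at most that from $y$ to $-y'$. The odd flow therefore preserves order on $[0,1/2]$. Since $\lambda>0$, the function $u(t)$ increases there to an equilibrium $V$, with $0<V\le Z$ in the interior. This equilibrium is continuous, so the convergence is uniform by Dini's theorem.

We identify $V$ by a symmetry argument in the spirit of Ref. [24]. On $[0,1/2]$ we have $F(V)=\epsilon(KV-\kappa)^+\le F(Z)$, and $V=Z=1$ wherever $F(V)>0$. Thus

$$\int_0^{1/2}VF(Z)=\int_0^{1/2}ZF(V)=\int_0^{1/2}VF(V),$$

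which forces $F(V)=F(Z)$. The difference $Z-V$ then solves $K(Z-V)=\kappa(Z-V)$, so it is a trigonometric polynomial. It vanishes on the interval where $F(Z)>0$. Hence $V=Z$.

On bounded time intervals, $u(t)$ is Lipschitz in $y$, and its lattice samples form an $o(1)$-solution. By Lemma 1, we can choose $T$, then $\delta'$, then $N$, so that $z$ is as close to $Z$ as desired throughout $[T,T+1]$.

Take a lattice droplet $D_+$ with walls centered near $s$ and $1/2-s$, where $s>0$ and $1/2-2s-\ell R>R$. Put

$$I=\big[(\ell R+s)/2,\ 1/2-(\ell R+s)/2\big].$$

On $I$ we have $Z=1$ and $F(Z)\ge c$, so these sites are exactly at $1$ by time $T+1$. Outside $I$, for large $N$, the profile $Z$ exceeds $D_+$ by a fixed margin wherever $D_+>-1$. Thus $z(T+1)\ge D_+$. By reflection, $z(T+1)$ also lies below a droplet. ∎

**The linear stage.** Let $\epsilon>\beta$, $g=w\Lambda>0$ and $r=p/N$. Assume $r\ge c(\log N)^{-1/2}$. For $-N/2<k\le N/2$, put

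$$\hat\xi_k=\frac1N\sum_j\xi_je^{-2\pi\mathrm ikj/N},\qquad \mu_k=\beta-w\sum_{|j|\le p}\Big(1-\cos\frac{2\pi kj}{N}\Big).$$

Until its first contact with $\pm1$, the cube flow equals

$$y_j(t)=e^{-gt}\xi_j+\sum_k\big(e^{\mu_kt}-e^{-gt}\big)\hat\xi_k\,e^{2\pi\mathrm ikj/N}. \tag{8}$$

The Dirichlet kernel formula and the inequality $1-\cos x\ge2x^2/\pi^2$ on $[-\pi,\pi]$ give

$$|\mu_k+g|\le\frac{\epsilon}{4|k|r}\quad(k\ne0),\qquad \beta-\mu_k\ge c\min(k^2r^2,1). \tag{9}$$

We also use the mean value bound

$$|e^{\mu_kt}-e^{-gt}|\le t\,|\mu_k+g|\,e^{t\max(\mu_k,-g)}. \tag{10}$$

By Hoeffding's inequality, the event $\max_k|\hat\xi_k|\le N^{-1/2}\log N$ fails with probability smaller than any power of $N$. Unless stated otherwise, we work on this event.

Put $t_N=(\log N)/(4\beta)$. For $0<t\le t_N$, Eqs. (8)–(10) give

$$\|y(t)\|\le e^{-gt}+tN^{-1/4}(\log N)^C<1$$

for large $N$. There is therefore no contact before $t_N$.

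**Fixed radius: proof of Theorem 2(c).** Here $\mu_1=\lambda+O(1/N)$. Also $\mu_k\le\mu_1-c$ for $|k|\ge2$. This follows from (9) and from $|\sin kx|<|k|\sin x$ for $0<x<\pi$. For $t_N\le t\le C\log N$, we obtain

$$y_j(t)=e^{\beta t}\hat\xi_0+2e^{\mu_1t}\operatorname{Re}\big(\hat\xi_1e^{2\pi\mathrm ij/N}\big)+o\big(1+e^{\mu_1t}N^{-1/2}\big). \tag{11}$$

Let $(A_0,A_1)=\sqrt N(\hat\xi_0,\hat\xi_1)\in\mathbb R\times\mathbb C$. As a linear image of the uniform law on a cube, this vector has a log-concave density $f_N$. By the central limit theorem, its law converges to a nondegenerate Gaussian law with density $f$. For log-concave densities, weak convergence to a Gaussian implies

$$\sup_xe^{|x|}|f_N(x)-f(x)|\to0$$

[25, Proposition 2]. Thus $f_N\le Ce^{-|x|}$, and for large $N$ the density $f_N$ is bounded below on any fixed compact set.

*Upper bound.* Define $T$ by $e^{\mu_1T}(1+|A_1|)=\sqrt N/10$. Suppose $|\hat\xi_0|e^{\beta T}\ge1/2$. Then the first term of (11) reaches modulus $1/2$ at a time in $[t_N,T]$. Up to that time, the other terms total at most $1/5+o(1)$.

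No contact has occurred by then, and all sites have the same strict sign. Comparison with a uniform trajectory shows that the limit is coherent. A chimera therefore requires

$$|A_0|\le\tfrac12\sqrt N\,e^{-\beta T}\le CN^{-\gamma}(1+|A_1|)^{\beta/\mu_1}.$$

The bound on $f_N$ shows that this has probability at most $CN^{-\gamma}$.

*Lower bound.* Take $\delta,\delta'$ from Lemma 5, and define $T$ by $e^{\mu_1T}=\delta\sqrt N$. Require

$$|A_1+\mathrm i/2|\le\frac{\delta'}{6\delta},\qquad |\hat\xi_0|e^{\beta T}\le\frac{\delta'}3.$$

The second condition holds whenever $|A_0|\le cN^{-\gamma}$. The two conditions therefore hold together with probability at least $cN^{-\gamma}$.

By (11), there is no contact before $T$, and $z(T)$ satisfies the hypothesis of Lemma 5. Its limit is almost surely a chimera. ∎

**Shrinking radius: proof of Theorem 3.** Fix a small $\delta$ and define $T$ by $e^{\beta T}=\delta\sqrt N$. For fixed $k$,

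$$\beta-\mu_k=\tfrac23\pi^2\epsilon k^2r^2(1+o(1)),\qquad\text{so}\qquad(\beta-\mu_k)T\to qk^2.$$

Without conditioning on $\xi$, consider

$$S_N=\sum_k\sqrt N|\hat\xi_k|\sup_{t_N\le t\le T}e^{-\beta t}\big|e^{\mu_kt}-e^{-gt}\big|.$$

We have $\mathbb E\sqrt N|\hat\xi_k|\le1$. For $|k|\le1/r$, Eq. (9) bounds the supremum by $e^{-ck^2}+N^{-1/4}$. By (9) and (10), the remaining modes contribute at most $N^{-c}(\log N)^C$ in expectation. Hence $\mathbb ES_N\le C$ independently of $\delta$, and the tails of the series are uniformly small.

On $[t_N,T]$ we have $\|y(t)\|\le\delta S_N+o(1)$. Contact before $T$ thus has probability at most $C\delta+o(1)$. The central limit theorem for finitely many modes, together with the tail bound, shows that the linear interpolation of $y(T)/\delta$ converges in law to $\Gamma_q/\sqrt3$ in the uniform norm.

Because $X_0$ is independent of the other terms, almost surely neither the minimum nor the maximum of $\Gamma_q$ is zero. If $z(T)$ has one strict sign, its limit is coherent. On the event that $\Gamma_q$ changes sign, up to an arbitrarily small probability, there is a fixed $\delta_1>0$ such that the field is at least $\delta_1$ on one arc of length $\delta_1$ and at most $-\delta_1$ on another. It remains to show that such data for $z(T)$ produce a chimera.

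Restart time at $T$. Let $\zeta(t)=\min(1,\delta_1e^{\beta t})$, which is a uniform trajectory reaching $1$ at a fixed time $T_1$. The deficit $v=(\zeta-z)^+$ satisfies $\dot v\le wWv$. Initially it vanishes on the positive arc and is at most $2$ elsewhere. At sites farther than $Lp$ from the complement of that arc, the exponential series gives

$$v_i(t)\le2\sum_{k>L}\frac{(2\epsilon t)^k}{k!}.$$

Choose a fixed $L$ that makes this small for $t\le T_1+1$. In the middle of the arc we then have $F_i\ge\beta/2$ during $[T_1,T_1+1]$, so these sites reach exactly $1$.

Since $\delta_1N/p\to\infty$, the resulting block dominates a droplet whose plateau has $2p+1$ sites. The negative arc gives an upper droplet in the same way. The limit is therefore a chimera. Letting $\delta\to0$ proves the two convergence statements.

As $q\to\infty$, the term $X_0$ dominates $\Gamma_q$. As $q\to0$, the normalized values of $\Gamma_q$ at any fixed finite set of points become independent, so the probability of a constant sign tends to zero. ∎

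**Fixed number of neighbors: proof of Theorem 4.** Take a window of $3m+4p+2$ sites with a rising wall $Z$ at its center. Let $D_+$ be the droplet that shares this wall and has a positive plateau of $2p+1$ sites to its right. Let $D_-$ share the wall and have a negative plateau of $2p+1$ sites to its left.

Then $D_+\le Z\le D_-$ in the window. The three profiles agree on the wall and on $2p+1$ sites on either side of it. Outside the window, $D_+=-1$ and $D_-=1$. The constants of Lemma 2 for $D_\pm$ do not depend on $N$ once $N$ is large.

For small $\delta$, require throughout the window that

$$|\xi_i-Z_i|\le\delta/2,\qquad |\xi_i|\le1-\delta/4.$$

This event has a positive probability independent of $N$, $\tau$ and $\nu$. On it, Lemmas 1 and 2 keep $x$ within $C\delta$ of $Z$ on the common part of the three profiles. This holds for all $t\ge0$, whatever the histories outside the window are.

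The $m$ central oscillators stay inside $(-1,1)$. Lemma 4 applies from time zero to the $p$ oscillators on either side, since all their neighbors lie in the common part. On each side their values $P_i$ are positive and pairwise distinct. So are their mean phase velocities, once $\delta$, $\tau$ and $(\nu\tau)^{-1}$ are small.

The ring contains $\lfloor N/(3m+4p+2)\rfloor$ disjoint windows, and their events are independent. A binomial tail bound completes the proof. ∎
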